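# Casimir energy of massive 3+1 Aharonov-Bohm fermions in an MIT cylinder for arbitrary self-adjoint extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the flux-induced vacuum energy of a Dirac field of mass $m>0$ in an MIT cylinder of radius $R$ threaded by a flux string, for the whole $U(2)$ family of boundary conditions at the string. Every divergence that depends on the flux or on the extension is shown to belong to the string without the cylinder. The remaining energy is finite and scale independent, separately inside and outside, and is given by exponentially convergent integrals. The exterior energy is positive for every mass. For $mR\ge1$ the interior energy is negative for a two-parameter family of extensions, and the extension of minimal irregularity maximizes it within this family.

## I. Introduction

A singular background and a boundary each produce ultraviolet divergences in the vacuum energy. When both are present, a finite Casimir energy can be extracted only after one knows which divergence belongs to which object. A flux string inside an MIT bag is a basic example. The Dirac Hamiltonian then needs a self-adjoint extension at the string, labelled by an angle $\Theta$ in 2+1 dimensions [1] and by a matrix in $U(2)$ in 3+1 dimensions [2].

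Total energies in 2+1 dimensions were found for special extensions in [3,4]. De Francia and Kirsten [5] treated the massive 3+1 problem for two extensions, called types I and II. They found flux-dependent poles in the interior, in the exterior and, for type I, in the whole space. For $m>0$ they obtained an unambiguous energy only for type II in the whole space, and evaluated it numerically. They left the dependence on $\Theta$ open. The later work known to us concerns local densities with a fixed condition at the string [6,7], or strings without an enclosing wall [8].

Here we solve the problem for every $m>0$, every flux and every matrix in $U(2)$. Once the zeta function of the isolated string is subtracted, the flux-induced interior zeta function is entire. The poles of [5] therefore only renormalize the string tension and exert no pressure on the wall. The energies are given in Eqs. (22), (23) and (35). From them we derive the inequalities (32), monotonicity in the flux, and the large-mass law (33). We also show that the non-trivial minimum in the flux, seen numerically in [5] at small masses, exists for all $mR\geq 1$.

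Several ideas are borrowed. The separation of a boundary-free part, and Abel-Plana summation over angular momentum, are used for local densities in [6,7,9]. Extensions are compared by Krein's formula [10]. Zeta functions of singular operators are known to have poles at parameter-dependent positions [11].

Section II describes the extensions. Section III derives the interior energy, Section IV the poles of the string, and Section V the sign and large-mass results. The exterior and the whole space follow in Sections VI and VII.

## II. Setting of the problem

We gauge away the integer part of the reduced flux, denote the rest by $a\in(0,1)$, and put $\alpha=a-\frac12$ and $z=mR$. At momentum $k$ along the string the Hamiltonian is

$$H=\tau_3\otimes h+k\,\tau_1\otimes1,\qquad h=-i\vec\sigma\cdot(\nabla-i\vec A)+m\sigma_3 ,\tag{1}$$

where $\tau_i$ and $\sigma_i$ are Pauli matrices and $h$ acts in the transverse plane. For a spinor $(fe^{ij\theta},\,ige^{i(j+1)\theta})$, the equation $h\psi=e\psi$ reads

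$$f'-\frac{j-a}{r}f=-(m+e)g,\qquad g'+\frac{j+1-a}{r}g=-(m-e)f .\tag{2}$$

The MIT condition at $r=R$ is $f=g$ from inside and $f=-g$ from outside.

Only the channel $j=0$ needs a condition at the origin. There

$$f\simeq f_0\,\Gamma(a)(mr/2)^{-a},\qquad g\simeq g_0\,\Gamma(1-a)(mr/2)^{a-1},$$

with $f_0,g_0\in\mathbb C^2$ carrying the $\tau$ index. The boundary form of $H$ is proportional to $f_0^\dagger\tau_3g_0-g_0^\dagger\tau_3f_0$. Hence the self-adjoint conditions that do not depend on $k$ are

$$(1-U)\tau_3f_0=i(1+U)g_0,\qquad U=e^{i\varphi}(n_0-i\vec n\cdot\vec\tau),\qquad n_0^2+\vec n^{\,2}=1 .\tag{3}$$

For $\varphi=n_1=0$ this becomes

$$f_0=({\rm Re}\,\lambda-i\tau_1{\rm Im}\,\lambda)\,g_0,\qquad \lambda=\frac{n_3+in_2}{1-n_0}\in\mathbb C\cup\{\infty\}.\tag{4}$$

These conditions are invariant under boosts along the string. Real $\lambda$ gives the family of [1], with $\lambda$ proportional to $\tan(\pi/4+\Theta/2)$. Type I, the extension of minimal irregularity, is $\lambda=\infty$ for $a<\frac12$ and $\lambda=0$ for $a>\frac12$. Type II keeps one of these two values for all $a$, according to the sign of the total flux.

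At imaginary energy $i\omega$ we use the variables

$$p=\sqrt{\omega^2+k^2},\qquad u=R\sqrt{p^2+m^2},\qquad e^{i\chi}=\frac{(m+ip)R}{u},\qquad c=\cos\chi=\frac zu .\tag{5}$$

Bessel functions have argument $u$ unless another is shown.

Our reference extension is $U=1$, that is, $\lambda=\infty$. For it $H^2$ consists of two copies of $h^2+k^2$. The channels have Bessel indices $\nu\pm\frac12$, where $\nu$ runs over $j+\frac12+a$ and $j+\frac12-a$ with $j=0,1,\dots$. At $e=ip$ the MIT condition gives the secular function $I_{\nu-1/2}+e^{\pm i\chi}I_{\nu+1/2}$, whose squared modulus is

$$F_\nu=I_{\nu-1/2}^2+I_{\nu+1/2}^2+2c\,I_{\nu-1/2}I_{\nu+1/2}.\tag{6}$$

This is the function used in [4,5]. By Hadamard factorization, $u^{1-2\nu}F_\nu$ is a constant times $\prod_e(1+p^2/e^2)$, the product being over the eigenvalues of $h$ in the channel.

## III. The Casimir energy inside the cylinder

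For a function $\Phi$ of $H$, let

$$\mathcal T[\Phi]=\big[{\rm Tr}\,\Phi|_{a,U}-{\rm Tr}\,\Phi|_{\rm no\ flux}\big]_{r<R}-\big[{\rm Tr}\,\Phi|_{a,U}-{\rm Tr}\,\Phi|_{\rm no\ flux}\big]_{\rm no\ wall}.$$

The first bracket is the difference studied in [5]. The second is the integral over the plane of the difference of diagonal kernels. It describes the isolated string and does not involve $R$. We define the energy per unit length by

$$\zeta_{\rm int}(s)=\int\frac{dk}{2\pi}\,\mathcal T\big[(H^2+\epsilon^2)^{-s}\big],\qquad E_{\rm int}=-\frac12\lim_{\epsilon\to0}\zeta_{\rm int}(-\tfrac12).\tag{7}$$

The infrared regulator $\epsilon$ is needed because some extensions have gapless modes. Our plan is to find a rapidly decreasing function $\Lambda(\omega,k)$ such that

$$\mathcal T\big[(H^2+\omega^2)^{-2}\big]=-2\,\partial_{\omega^2}^2\Lambda .\tag{8}$$

Consider first $U=1$. Without the wall, a component with Bessel index $\mu$ contributes $\frac12e^{-tm^2}\int_0^\infty e^{-x}I_\mu(x)dx$ to the trace of $e^{-th^2}$, where $x=r^2/2t$. We regulate large $r$ by means of $\int_0^\infty e^{-x\cosh b}I_\mu(x)dx=e^{-\mu b}/\sinh b$. Summing over $\mu$ and subtracting the flux-free value gives

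$$e^{-tm^2}\lim_{b\to0}\frac{\cosh ab-1}{2\sinh^2(b/2)}=a^2e^{-tm^2}.\tag{9}$$

The string thus contributes $a^2/(p^2+m^2)^2$ to ${\rm Tr}\,(h^2+p^2)^{-2}$. In the disc this trace is an absolutely convergent sum over channels. Write

$$\Sigma_N[\Phi]=\sum_{j=0}^{N-1}\Big[\Phi(j+\tfrac12+a)+\Phi(j+\tfrac12-a)-2\Phi(j+\tfrac12)\Big].$$

Since $\Sigma_N$ annihilates $\log u^{1-2\nu}$, Eq. (8) holds with $\Lambda$ equal to

$$L=\lim_{N\to\infty}\Big\{\Sigma_N[\log F_\nu]+2a^2\log\frac{2N}{u}\Big\},\tag{10}$$

provided that the limit exists.

To evaluate it, let $v=\sqrt u\,I_{\nu-1/2}$ and $w=\sqrt u\,I_{\nu+1/2}$. They obey

$$v'=\frac\nu uv+w,\qquad w'=-\frac\nu uw+v,\qquad (|v|^2-|w|^2)'=\frac{2\,{\rm Re}\,\nu}{u}(|v|^2+|w|^2).\tag{11}$$

For ${\rm Re}\,\nu\ge0$ we have $|w|<|v|$ near $u=0$, and hence for all $u$. So $uF_\nu=(v+e^{i\chi}w)(v+e^{-i\chi}w)$ has no zeros in this half plane. We take $\log F_\nu$ real on the real axis and put

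$$\delta(y,u)={\rm Im}\log F_{iy},\qquad \ell(y)=-\log\Big(1-\frac{\sin^2\pi a}{\cosh^2\pi y}\Big).$$

For $a<\frac12$, integrate $\log F_\nu\;\partial_\nu\log(1-\sin^2\pi a/\cos^2\pi\nu)$ around the strip $0\le{\rm Re}\,\nu\le N$. The residue theorem gives

$$\Sigma_N[\log F_\nu]=\frac1\pi\int_0^\infty\big[\delta(y,u)-{\rm Im}\log F_{N+iy}\big]\,\ell'(y)\,dy,\tag{12}$$

and this extends to $a=\frac12$ by continuity. The power series of $I_\mu$ and Stirling's formula give

$${\rm Im}\log F_{N+iy}=-2y\log(2N/u)+O\big(y(1+y)/N\big).$$

Also $\int_0^\infty\ell\,dy=\pi a^2$, as differentiation in $a$ shows. The second term of (12) therefore cancels the logarithm in (10).

For $a>\frac12$, the sum $\Sigma_N[\Phi]$ exceeds the one for flux $1-a$ by $\Phi(-\alpha)-\Phi(\alpha)+\Phi(N+\alpha)-\Phi(N-\alpha)$. Since $a^2-(1-a)^2=2\alpha$, we obtain for all $a$

$$L=L_{\rm I}+\log\frac{F_{-\alpha}}{F_{|\alpha|}},\qquad L_{\rm I}=\frac1\pi\int_0^\infty\delta(y,u)\,\ell'(y)\,dy .\tag{13}$$

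We next estimate $\delta$. For $\nu=iy$ with $y>0$, set $V=|v|^2$, $W=|w|^2$ and $\bar vw=X-iY$. Eq. (11) and the behaviour at $u=0$ give

$$V-W=\frac2\pi\cosh\pi y,\qquad W'=2X,\qquad Y'=\frac yuW',\qquad Y(0)=0.$$

We use Neumann's formula [12],

$$I_\mu I_{\mu'}=\frac2\pi\int_0^{\pi/2}I_{\mu+\mu'}(2u\cos t)\cos\big((\mu-\mu')t\big)dt,\qquad{\rm Re}(\mu+\mu')>-1 .\tag{14}$$

It gives $W=\frac{2u}\pi\int_0^{\pi/2}I_1(2u\cos t)\cosh(2yt)\,dt$. Thus $W=\sum_{j\ge1}W_ju^{2j}$ with $W_j>0$, and $Y=y\sum_{j\geq1}\frac{2j}{2j-1}W_ju^{2j-1}$. Together with $xI_0(x)\le(x+2)I_1(x)$, these formulas imply

$$\frac yu\le\frac YW\le\frac{2y}u,\qquad\frac1u\le\frac XW\le1+\frac1u,\qquad V\ge\frac2\pi\cosh^2u .\tag{15}$$

The last bound follows by comparison with $y=0$.

Since $(vw)'=v^2+w^2$, we can write $(vw)'/(vw)=\sigma+i\vartheta$ with

$$\sigma=\frac XW+\frac XV>0,\qquad\vartheta=\frac{(V-W)Y}{VW}>0 .$$

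Then $uF_{iy}=vw\,(\sigma+2c+i\vartheta)$. The phase of $vw$ tends to zero as $u\to\infty$, so

$$\delta=-\int_u^\infty\vartheta\,du'+\arctan\frac{\vartheta}{\sigma+2c}.\tag{16}$$

The branch is correct because both sides are continuous in $y$ and vanish at $y=0$. By (15), $\vartheta\le8(y/u)\cosh(\pi y)e^{-2u}$. The two terms of (16) have opposite signs, and therefore

$$|\delta|\le\frac{4y}{z}\cosh(\pi y)\,e^{-2u}\qquad(u\ge z).\tag{17}$$

It follows that $L_{\rm I}$ decays exponentially in $u$. So does $L$, because $I_{-\mu}-I_\mu=\frac2\pi\sin(\pi\mu)K_\mu$. The $p^2$-derivatives of $L$ of order two and higher are resolvent traces, hence bounded for $p\ge\epsilon$. By the interpolation inequality between derivatives, all derivatives of $L$ decay exponentially.

We turn to general $U$. Let $M(e)=f_0/g_0$ for the $j=0$ solution of (2) that obeys the MIT condition or, without the wall, decays at infinity. At $e=ip$ the two cases give

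$$M_\infty=c^{2\alpha}e^{i\chi},\qquad M_R=M_\infty\frac{I_a+e^{-i\chi}I_{a-1}}{I_{-a}+e^{-i\chi}I_{1-a}}=c^{2\alpha}\,\frac{e^{i\chi}T+\Omega}{F_{-\alpha}},\tag{18}$$

where

$$T=I_aI_{-a}+I_{a-1}I_{1-a}+2cI_aI_{1-a},\qquad\Omega=I_{a-1}I_{-a}-I_aI_{1-a}=\frac{2\sin\pi a}{\pi u}.$$

In either case write $M=P+iQ$; then $Q>0$.

The equation $H\psi=i\omega\psi$ is $h\psi=\hat e\psi$, with the matrix $\hat e=\tau_3(i\omega-k\tau_1)$ satisfying $\hat e^2=-p^2$. Its solutions therefore have $f_0=(P+\hat eQ/p)g_0$, or

$$\tau_3f_0=\mathcal Mg_0,\qquad\mathcal M=P\tau_3+(i\omega-k\tau_1)Q/p .$$

Inserting this in (3) gives $\det[(1-U)\mathcal M-i(1+U)]=-2e^{i\varphi}D$, with

$$D=\Delta+\frac{2Q}p(n_1k+i\omega\sin\varphi),\qquad\Delta=(\cos\varphi-n_0)|M|^2-2n_3P+\cos\varphi+n_0 .\tag{19}$$

To check this, use $i(1-U)^{-1}(1+U)=(\sin\varphi+\vec n\cdot\vec\tau)/(\cos\varphi-n_0)$ and continuity in $U$.

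Krein's trace formula [10] states that ${\rm Tr}[(H_U-E)^{-1}-(H_1-E)^{-1}]$ equals $-\partial_E$ of the logarithm of this determinant. Taking $E=\pm i\omega$, we find that (8) holds with

$$\Lambda=L+\log|D_R/D_\infty| .\tag{20}$$

The last term also decays. The matrix $\mathcal M$ has norm $|M|$ and imaginary part $\omega Q/p$. Writing the matrix in the determinant as $(\mathcal M-i)-U(\mathcal M+i)$ shows that its singular values are at least $2|\omega|Q/[p(1+|M|)]$. By (18), both $|D_R|$ and $|D_\infty|$ are then bounded below by a constant times $\omega^2$ times a power of $u$. Their difference is at most a power of $u$ times $e^{-2u}$. Hence

$$\big|\log|D_R/D_\infty|\big|\le\log\big(1+Ce^{-pR}/\omega^2\big),\tag{21}$$

and for $\omega\ge\epsilon$ all derivatives decay exponentially as well.

For $1<{\rm Re}\,s<2$, Eq. (8) gives

$$\zeta_{\rm int}(s)=-\frac{2}{\Gamma(s)\Gamma(2-s)}\int\frac{dk}{2\pi}\int_0^\infty dt\;t^{1-s}\,\partial_t^2\Lambda\big(\sqrt{t+\epsilon^2},k\big).$$

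The continuation of the integral has at most simple poles at $s=2,3,\dots$, and these are cancelled by $1/\Gamma(2-s)$. **Thus $\zeta_{\rm int}$ is entire for every $m>0$, $a$ and $U$.**

At $s=-\frac12$ we integrate by parts twice. The integrable bound (21) allows the limit $\epsilon\to0$, and leaves $E_{\rm int}=-(2\pi)^{-2}\int d\omega\,dk\,\Lambda$.

The angular integral can be done exactly. With $\omega+ik=p\xi$ and $|\xi|=1$,

$$\xi D=iQ(\sin\varphi-n_1)\xi^2+\Delta\xi+iQ(\sin\varphi+n_1).$$

By Jensen's formula, the angular mean of $\log|D|$ is $\log\mathcal D$, where

$$\mathcal D=\max\Big\{Q\big(|n_1|+|\sin\varphi|\big),\ \tfrac12\Big||\Delta|+\sqrt{\Delta^2+4Q^2(\sin^2\varphi-n_1^2)}\Big|\Big\}.$$

We arrive at our main result, valid for all $U\in U(2)$:

$$\boxed{\,E_{\rm int}=E_{\rm I}-\frac1{2\pi R^2}\int_z^\infty du\,u\,\log\frac{F_{-\alpha}\,\mathcal D_R}{F_{|\alpha|}\,\mathcal D_\infty}\,}\tag{22}$$

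Here $E_{\rm I}$ is the energy for type I, for which the logarithm vanishes:

$$E_{\rm I}=-\frac{\sin^2\pi a}{\pi R^2}\int_0^\infty\frac{J(y)\tanh\pi y}{\cosh^2\pi y-\sin^2\pi a}\,dy,\qquad J(y)=-\int_z^\infty u\,\delta(y,u)\,du .\tag{23}$$

No renormalization scale and no asymptotic subtractions appear. The function $J$ does not depend on the flux.

## IV. The poles due to the string

All flux-dependent poles of the unsubtracted zeta function now lie in the string term, which we call $\zeta_{\rm str}$. We determine them for the family (4). By (9) and (19), the analogue of $\Lambda$ for the string is, up to a constant,

$$\Lambda_{\rm str}=-2a^2\log c+\log\big(c^{4\alpha}-2c^{1+2\alpha}{\rm Re}\,\lambda+|\lambda|^2\big).$$

The second term is absent for $\lambda=\infty$. The poles are fixed by the expansion at small $c$. For $\epsilon\to0$, a beta integral shows that a term $c^\beta$ contributes

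$$-\frac{m^{1-2s}\,\Gamma\big(s+\frac{\beta-1}2\big)}{\sqrt\pi\,\Gamma(s)\,\Gamma(\beta/2)}\tag{24}$$

to $\zeta_{\rm str}$. The contribution of $\log c$ is the $\beta$-derivative of (24) at zero. Only $c^2$ and $-2\log c$ produce a pole at $s=-\frac12$, each with residue $m^2/2\pi$.

For type I the residue is therefore $m^2(|\alpha|-\frac12)^2/2\pi$, and for $\lambda=0$ it is $m^2(\alpha-\frac12)^2/2\pi$. These agree with the interior residues of [5] after their flux-free values are subtracted. As [5] used Debye expansions, this is an independent check.

For the other extensions with $a\ne\frac12$, put $\gamma=2|\alpha|$ and $\hat a=\max(a,1-a)$. Let $\rho=\lambda$ for $a<\frac12$ and $\rho=1/\lambda$ for $a>\frac12$, so that $\rho$ is finite except for type I. Up to a constant,

$$\Lambda_{\rm str}=-2\hat a^2\log c+\log\big(1-2c^{1+\gamma}{\rm Re}\,\rho+c^{2\gamma}|\rho|^2\big).$$

The exponents are $\beta=j_1(1+\gamma)+2j_2\gamma$ with integers $j_1,j_2\geq0$. The value $\beta=2$ requires $\gamma=1/n$ for an integer $n\ge2$. Hence

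$${\rm Res}_{s=-1/2}\,\zeta_{\rm str}=\frac{m^2}{2\pi}(\hat a^2+d),\tag{25}$$

where $d=0$ unless $|2a-1|=1/n$. At these resonant fluxes

$$d=\frac{(-1)^{n+1}}n|\rho|^{2n}-2\sin\frac{n\pi}2\,|\rho|^{n-1}{\rm Re}\,\rho .\tag{26}$$

At $a=\frac12$, direct expansion gives (25) with $d=-2({\rm Re}\,\lambda)^2/(1+|\lambda|^2)^2$. None of these terms depends on $R$.

## V. Sign of the interior energy and large masses

We first show that $J(y)>0$ for all $y>0$ when $z\ge1$.

We have $-\vartheta'/\vartheta=2\sigma-Y'/Y$, and (15) places $Y'/Y$ between $X/W$ and $2X/W$. So

$$0<-\frac{\vartheta'}{\vartheta}\le\frac XW+\frac{2X}V\le\frac32\sigma .$$

The middle bound is also at most 3 for $u\ge1$. To see this, let $t^2=W/V<1$. If $t\le\frac12$, it equals $(1+2t^2)X/W\le3$ by (15). If $t\ge\frac12$, then $X\le\sqrt{VW}$ bounds it by $1/t+2t\le3$. With $\bar\sigma=\min(\sigma,2)\in[1/u,2]$, we conclude that

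$$0<-\vartheta'\le\tfrac32\bar\sigma\vartheta\le3\vartheta .\tag{27}$$

Eq. (16) and $\arctan x\le x$ give

$$J\ge\int_z^\infty\Big[\frac{u^2-z^2}2-\frac u{\bar\sigma+2c}\Big]\vartheta\,du .$$

The last fraction is convex in $\bar\sigma$. Bounding it by its chord on $[1/u,2]$ yields

$$\frac{(2z+1)u}{\bar\sigma+2c}\le u^2+\frac{u^2-\bar\sigma u^3}{2(u+z)} .$$

Now use $\bar\sigma\vartheta\ge-\frac23\vartheta'$, integrate by parts, and note that $u^2(u+3z)/(u+z)^2\ge u$ for $u\ge z$. The result is

$$(2z+1)J\ge\frac{z^2}6\vartheta(z)+\int_z^\infty B\vartheta\,du,\qquad B=(z-\tfrac12)u^2-(z+\tfrac12)z^2+\frac u6 .\tag{28}$$

Split the integral at $u_1=z+\frac5{24}$. The function $B$ is increasing, and $B(u_1)=-\frac7{12}z^2+\frac z{576}+\frac5{384}<0$. Moreover $B(z+x)\ge-z^2(1-2x)+z(\frac16-x)$. Since $\vartheta$ decreases,

$$\int_z^{u_1}B\vartheta\,du\ge-\frac{95}{576}z^2\vartheta(z)>-\frac{z^2}6\vartheta(z).$$

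Let $u_*>u_1$ be the zero of $B$. By (27), $e^{3u}\vartheta$ is non-decreasing. Hence $B\vartheta\ge B\,\vartheta(u_*)e^{-3(u-u_*)}$ on both sides of $u_*$. Finally,

$$3\int_{u_1}^\infty B\,e^{-3(u-u_1)}du=\frac{96z^2+34z-129}{1152}>0\qquad(z\ge1).$$

This proves $J>0$. By (23), *for $mR\ge1$ the energy $E_{\rm I}$ is negative and strictly decreasing in $\sin^2\pi a$.*

Next we compare extensions. From (11), $uF_\nu=(vw)'+2zvw/u$. Applying (14) and $K_\mu(x)=\int_0^\infty e^{-x\cosh t}\cosh\mu t\,dt$, we find for $|\nu|<\frac12$

$$F_{-\nu}-F_\nu=\frac{4\sin2\pi\nu}{\pi^2u}\int_0^\infty\cosh(2\nu t)\,\big[(1+2z)S+xS'\big]_{x=2u\cosh t}\,dt .\tag{29}$$

Here $S(x)=\int_0^1e^{-xt}d\eta(t)$ and $\eta(t)=1-\sqrt{1-t^2}$.

For $z\geq1$ the bracket is at least $3S+xS'=\int_0^1(3-xt)e^{-xt}d\eta$. This is clearly positive for $x\le3$. For $x\ge3$, extend $\eta$ by 1 beyond $t=1$. Then $\eta\le t^2$ everywhere, and $\eta\ge t^2/2$ for $t\le\frac43$. Integrating by parts and using these bounds on the two sides of $\tau=4$ gives

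$$3S+xS'=\int_0^\infty\eta(\tau/x)(4-\tau)e^{-\tau}d\tau\ge\frac{1-19e^{-4}}{x^2}>0 .$$

Therefore

$$F_{-\nu}>F_\nu\qquad(0<\nu<\tfrac12,\ z\ge1).\tag{30}$$

For the family (4), Eqs. (18) and (19) give

$$\frac{F_{-\alpha}\mathcal D_R}{\mathcal D_\infty}=\frac{c^{4\alpha}F_\alpha-2c^{1+2\alpha}({\rm Re}\,\lambda)\,\tilde F+|\lambda|^2F_{-\alpha}}{c^{4\alpha}-2c^{1+2\alpha}{\rm Re}\,\lambda+|\lambda|^2},\qquad\tilde F=T+\frac\Omega c .\tag{31}$$

Taking moduli in (18) shows that $F_\alpha F_{-\alpha}=T^2+2cT\Omega+\Omega^2$, which is less than $\tilde F^2$ for $c<1$. If ${\rm Re}\,\lambda\le0$, then (31) is a weighted mean of three quantities, none of which is below $F_{|\alpha|}$ by (30). Eq. (22) now gives

$$\boxed{\,E_{\rm int}\le E_{\rm I}<0\qquad\text{for }mR\ge1\text{ and }{\rm Re}\,\lambda\le0\text{ or }\lambda=\infty\,}\tag{32}$$

For $a\ne\frac12$, equality holds only for type I. Since $M_\infty(e)=(1+e/m)^{1-a}(1-e/m)^{-a}$ maps $(-m,m)$ onto $(0,\infty)$, the range in (32) includes every $\Theta$ for which the string has no bound state.

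We close this section with the limit $z\to\infty$. Put $u=z+x$ with $x$ fixed. At fixed $y$ we have $V\sim W\sim X\sim e^{2u}/2\pi$ and $Y\sim yW/u$. So $\sigma\to2$, $\vartheta\sim4(y/z)\cosh(\pi y)e^{-2u}$, and (16) gives $\delta\sim-\vartheta/4$. The bound (17) justifies passing to the limit in (23), where

$$\int_0^\infty\frac{y\sinh\pi y\,dy}{\cosh^2\pi y-\sin^2\pi a}=\frac{\min(a,1-a)}{2\sin\pi a}.$$

Hence $E_{\rm I}\sim-\min(a,1-a)\sin(\pi a)\,e^{-2z}/4\pi R^2$.

For the remaining term of (22), let $\varepsilon_z=2\sin(\pi a)e^{-2u}/z$. We use $F_{\pm\alpha}\sim T\sim2e^{2u}/\pi z$ and Eq. (29) with $S(x)\sim x^{-2}$. Together with the above expression for $F_\alpha F_{-\alpha}$, they give

$$\frac{F_\alpha}{F_{-\alpha}}=1-\alpha\varepsilon_z+o(\varepsilon_z),\qquad\frac{\tilde F}{F_{-\alpha}}=1+\Big(x-\frac\alpha2\Big)\varepsilon_z+o(\varepsilon_z).$$

The same formulas bound both deviations from 1 by $\varepsilon_z$ times a polynomial in $x$, so we may integrate over $x$. For fixed $\lambda\ne1$ this gives

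$$E_{\rm int}=-\frac{\sin\pi a}{4\pi R^2}\,e^{-2mR}\left[\frac{a|\lambda|^2-3\,{\rm Re}\,\lambda+1-a}{|1-\lambda|^2}+o(1)\right].\tag{33}$$

At large mass the energy is thus positive for those $\lambda\neq1$ that lie in the disc $a|\lambda|^2-3\,{\rm Re}\,\lambda+1-a<0$. A restriction on $\lambda$ in (32) is therefore necessary.

## VI. The Casimir energy outside the cylinder

The exterior field does not reach the string, so no extension is involved. We define $\zeta_{\rm ext}$ by integrating over $r>R$ the difference of the diagonal kernels with and without flux. Let

$$G_\nu=K_{\nu-1/2}^2+K_{\nu+1/2}^2+2c\,K_{\nu-1/2}K_{\nu+1/2}.$$

In each channel, the Krein determinant for inserting the wall is the product of the interior and exterior secular functions divided by their Wronskian. Its squared modulus is

$$u^2F_\nu G_\nu=(u^{1-2\nu}F_\nu)(u^{1+2\nu}G_\nu).$$

So the Jost factor $u^{1+2\nu}G_\nu$ compares the exterior with the whole plane *containing the string*. To obtain $\zeta_{\rm ext}$, the string term (9) must be added back. The exterior analogue of (10) is then

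$$L_{\rm ext}=\lim_{N\to\infty}\Big\{\Sigma_N[\log G_\nu]-2a^2\log\frac{2N}u\Big\}.$$

The pair $v=\sqrt uK_{\nu-1/2}$, $w=-\sqrt uK_{\nu+1/2}$ solves (11) and vanishes at infinity. Hence $|v|\ne|w|$ and $G_\nu\ne0$ whenever ${\rm Re}\,\nu\ne0$. As $G_\nu$ is an even entire function of $\nu$ of order one,

$$G_\nu=G_0\prod_{j\ge1}\big(1+\nu^2/y_j^2\big),\qquad y_j=y_j(u)>0 .$$

We apply (12) to $G_\nu$. On the imaginary axis, ${\rm Im}\log G_{iy+0}$ is $\pi$ times the number of $y_j$ below $y$. On the right edge of the strip, ${\rm Im}\log G_{N+iy}=2y\log(2N/u)+O(y(1+y)/N)$. This gives

$$L_{\rm ext}=-\sum_j\ell(y_j).$$

To bound the sum, let $\psi=2\arg K_{1/2+iy}$, chosen so that $\psi\to0$ as $u\to\infty$. Then

$$G_{iy}=2|K_{1/2+iy}|^2(\cos\psi+c),\qquad\psi'=2\sin\psi-2y/u .$$

If $|\psi|\ge\pi/2$ at some $u>y$, the differential equation keeps $|\psi|\ge\pi/2$ for all larger $u$, which is impossible. Thus $y_j\ge u$. Since $\ell(y)\le\sin^2\pi a/\sinh^2\pi y$,

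$$|L_{\rm ext}|\le\sin^2\pi a\;\frac{u^2}{\sinh^2\pi u}\sum_jy_j^{-2}.\tag{34}$$

Here $\sum_jy_j^{-2}=\partial_\nu^2G_\nu/2G_\nu|_{\nu=0}$ stays bounded as $u\to\infty$, uniformly in $c$.

As in Section III, it follows that $\zeta_{\rm ext}$ is entire, and

$$\boxed{\,E_{\rm ext}=-\frac1{2\pi R^2}\int_z^\infty du\,u\sum_j\log\Big(1-\frac{\sin^2\pi a}{\cosh^2\pi y_j(u)}\Big)\,}\tag{35}$$

The $y_j$ do not depend on $a$. Therefore, *for every $m>0$, the exterior energy is positive and strictly increasing in $\sin^2\pi a$.* At large mass, (34) gives $R^2E_{\rm ext}=O(z^3e^{-2\pi z})$.

## VII. The whole space - Concluding comments

The total $E=E_{\rm int}+E_{\rm ext}$ is finite for every extension. For the family (4) it obeys the large-mass law (33), because the exterior part decays faster.

We can now explain why type II appeared special in [5]. The exterior Jost functions used there implicitly subtract an isolated string with $\lambda=0$. For type II this is the correct string, and the whole-space energy of [5] is our $E$ at $\lambda=0$. For type I with $a<\frac12$ it is a different string. By Section IV the mismatch has residue

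$$\frac{m^2}{2\pi}\Big[(|\alpha|-\tfrac12)^2-(\alpha-\tfrac12)^2\Big]=\frac{m^2}{2\pi}(\alpha-|\alpha|),$$

which is exactly the leftover flux-dependent pole found there.

Our formulas also locate the minimum in the flux for type II. Eq. (31) gives $E(a,\lambda)=E(1-a,1/\lambda)$, so it suffices to take $\lambda=\infty$. Then $E$ is continuous in $a$ and vanishes at both ends of $(0,1)$. Both $E_{\rm I}$ and $E_{\rm ext}$ are $O((1-a)^2)$ as $a\to1$. Expanding $F_{-\alpha}-F_\alpha$ gives

$$E=-\frac{2(1-a)}{\pi R^2}\int_z^\infty\frac{u(I_1K_1-I_0K_0)+z(I_0K_1-I_1K_0)}{F_{1/2}}\,du+O\big((1-a)^2\big),\tag{36}$$

and the same expansion holds for $E_{\rm int}$.

For $z\ge1$ the integrand is positive, by the limit $\nu\to\frac12$ of (29). Also, (30) gives $E(a)<E(1-a)$ for $a>\frac12$. Hence, *for every $mR\ge1$, the whole-space energy has a negative global minimum at some $a\in[\frac12,1)$.* For $\lambda=\infty$ the estimates behind (33) are uniform in $a$. As $mR\to\infty$, the minimizing flux therefore tends to the maximum point of $a\sin\pi a$. This is the root $a\approx0.646$ of $\tan\pi a=-\pi a$.

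For $z\to0$, the second term of the integral in (36) is $O(z\log z)$. The first tends to a negative limit, because $I_1K_1<I_0K_0$. So at sufficiently small mass the energy is positive near $a=1$, and (32) cannot hold without a lower bound on $mR$. We do not claim that the bound $mR\ge1$ is optimal.

In summary, the string tension is the only counterterm that depends on the flux or on the extension. Relative to the flux-free cylinder, the remaining energy and the pressure on the wall are fixed by (22), (23) and (35) for all masses $m>0$ and all $U\in U(2)$.
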